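\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{On an extension of the Mari\~no-Vafa formula to all Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

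\begin{abstract}
We prove a Mari\~no-Vafa formula for Hodge integrals with any number of Hodge classes and with no Calabi-Yau condition. It is an all-order asymptotic identity, in which the quantum dimension is replaced by a hook product evolved by the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

On the moduli stack $\Mbar_{g,n}$ of stable curves, let $\psi_i$ be the cotangent class at the $i$-th marking, let $\bE$ be the Hodge bundle, and put $\lambda_j=c_j(\bE)$. Intersection numbers of $\psi$ and $\lambda$ classes are called Hodge integrals. Write
$$\Lambda^\vee_g(w)=w^g-\lambda_1w^{g-1}+\cdots+(-1)^g\lambda_g.$$
Up to sign, every Hodge integral is a coefficient of one of the polynomials
\begin{equation}\label{eqn:Hodge}
\int_{\Mbar_{g,n}}\frac{\Lambda^\vee_g(w_1)\cdots\Lambda^\vee_g(w_r)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.
\end{equation}

Any single Hodge integral can be computed from Mumford's formula \cite{Mum} and the Witten-Kontsevich theorem \cite{Kon}; see \cite{FP}. The formula predicted by Mari\~no and Vafa \cite{MV} from large $N$ duality treats all genera at once. For $r=3$ and $w_1+w_2+w_3=0$, it expresses (\ref{eqn:Hodge}) through characters of symmetric groups. It was proved by Liu, Liu and Zhou \cite{LLZ1,LLZ2} and by Okounkov and Pandharipande \cite{OP1}, and was extended to two and three partitions in \cite{LLZ3,LLLZ,MOOP}. For $r=3$ and arbitrary weights, (\ref{eqn:Hodge}) is determined by Donaldson-Thomas theory \cite{OP2,MOOP}. For $r=5$ and $\sum w_j=0$ there are conjectures \cite{BS,GPS}, proved in regimes that reduce to $r=3$ \cite{Sch,GPS}.

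We extend the Mari\~no-Vafa formula to every $r$ and all nonzero real weights. The weights will be encoded in a function. Call a smooth odd function $\theta:\bR\to[-3,3]$ \emph{admissible} if $\theta-1$ is rapidly decreasing at $+\infty$. (Rapid decrease always includes all derivatives.) Write the Taylor series of $\theta$ at $0$ as $2\sum_{k\ge1}\theta_kB_{2k}x^{2k-1}/(2k)!$, where $B_{2k}$ are the Bernoulli numbers, and set
\begin{equation}\label{eqn:Omega}
\Omega_g=\exp\Big(-\sum_{k\ge1}(2k-2)!\,\theta_k\ch_{2k-1}(\bE)\Big).
\end{equation}
By Borel's lemma every real sequence $(\theta_k)$ occurs. Since $\ch_{2k}(\bE)=0$ for $k>0$ \cite{Mum}, so does every real multiplicative class of $\bE$ with constant term $1$. In particular, given nonzero real numbers $w_1,\dots,w_r$, take
$$\theta(x)=\omega(x)\sum_{j=1}^r\Theta(x/w_j)+(1-\omega(x))\sgn x,\qquad \Theta(x)=\coth\frac x2-\frac2x.$$
Here $0\le\omega\le1$ is smooth, even, equal to $1$ near $0$, and of small support. Then $\theta_k=\sum_jw_j^{1-2k}$ and
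\begin{equation}\label{eqn:weights}
\Omega_g=\prod_{j=1}^rw_j^{-g}\Lambda^\vee_g(w_j).
\end{equation}

To an admissible $\theta$ we attach functions $G,K,f$ and a number $\alpha>0$:
\begin{gather*}
G(z)=\exp\int_0^\infty(e^{-zx}-1+zx)\frac{1-\theta(x)}{2x}\,dx,\qquad
\alpha^{-2}=\lim_{k\to\infty}2\pi k|G(ik)|^2,\\
K(x)=\frac1{\pi\alpha^2}\int_0^\infty\Big(\frac{\cos kx}{|G(ik)|^2}-1\Big)\frac{dk}{k^2},\qquad
f(x)=\frac{e^{-K(x)}}{2\sinh(x/2)}.
\end{gather*}
By Lemma \ref{lem:rho} below these are well defined, and $f$ is smooth, odd and of at most exponential growth. For a partition $\mu$ with $l(\mu)$ parts, let $p_\mu=\prod_ip_{\mu_i}$, where $p_1,p_2,\dots$ are formal variables. The generating function of Hodge integrals is
\begin{equation}\label{eqn:C}
\cC(u;p)=\sum_{|\mu|\ge1}\sum_{g\ge0}\frac{u^{2g-2+l(\mu)}\alpha^{2-2g}}{|\Aut(\mu)|}\,p_\mu\prod_iG(\mu_i)
\int_{\Mbar_{g,l(\mu)}}\frac{\Omega_g}{\prod_i(1-\mu_i\psi_i)}.
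\end{equation}
In genus $0$ the integral is taken to be $|\mu|^{l(\mu)-3}$ also for $l(\mu)\le2$.

For the other side of the formula, define on $\bR^N$
$$D(y)=\prod_{a<b}f(y_a-y_b),\qquad D_u(y)=(2\pi u)^{-N/2}\int_{\bR^N}e^{-|y-y'|^2/2u}D(y')\,dy'.$$
Thus $D_u=e^{u\Delta/2}D$. Let $\varpi=(\frac{N+1}2-a)_{a=1}^N$. For a partition $\nu$ with at most $N$ parts put
\begin{equation}\label{eqn:V}
V_\nu(u;N)=e^{(1-\alpha^{-2})Nu|\nu|/2}\;\frac{D_u(u(\nu+\varpi))}{D_u(u\varpi)}.
\end{equation}

\begin{Theorem}\label{Main}
Let $\theta$ be admissible and let $\delta>0$. Then
\begin{equation}\label{eqn:Main}
e^{\cC(u;p)}\sim\sum_{\mu}\Big(\sum_{|\nu|=|\mu|}\frac{\chi_\nu(\mu)}{z_\mu}\,e^{\kappa_\nu u/2}\,V_\nu(u;N)\Big)p_\mu.
\end{equation}
That is, each coefficient on the left is the asymptotic expansion to all orders, as $u\to0^+$, of the corresponding coefficient on the right, uniformly in $N\ge u^{-1-\delta}$.
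\end{Theorem}

Here $\chi_\nu(\mu)$ is the irreducible character $\nu$ of the symmetric group at cycle type $\mu$, $z_\mu=|\Aut(\mu)|\prod_i\mu_i$, and $\kappa_\nu=\sum_a\nu_a(\nu_a-2a+1)$. We write $s_\nu=\sum_\mu\chi_\nu(\mu)p_\mu/z_\mu$ for the Schur function. The hook length and the content of a box are denoted by $h(\square)$ and $c(\square)$.

Without the heat operator, the ratio in (\ref{eqn:V}) is the hook-content product
\begin{equation}\label{eqn:hook}
\frac{D(u(\nu+\varpi))}{D(u\varpi)}=\prod_{\square\in\nu}\frac{f((N+c(\square))u)}{f(h(\square)u)}.
\end{equation}
For the weights $(1,\tau,-\tau-1)$ with $\tau>0$ no cutoff $\omega$ is needed, and $f(x)=2\sinh(x/2\tau)$. Then $D$ is an eigenfunction of $\Delta$, the heat operator cancels, and (\ref{eqn:Main}) becomes the Mari\~no-Vafa formula as $N\to\infty$; see Section \ref{CY}. The proof of Theorem \ref{Main} does not use that formula.

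One would like to remove the heat operator for other Hodge classes as well. The next theorem shows that this cannot be done.

\begin{Theorem}\label{Converse}
Define $\cC$ by (\ref{eqn:Omega}) and (\ref{eqn:C}), with arbitrary complex $\theta_k$ and with arbitrary nonzero constants in place of $\alpha,G(1),G(2),\dots$. Suppose that
\begin{equation}\label{eqn:pure}
e^{\cC(u;p)}=\sum_\nu\frac{e^{\beta\kappa_\nu u}}{\prod_{\square\in\nu}F(h(\square)u)}\,s_\nu
\end{equation}
for a constant $\beta$ and an odd power series $F$ with $F'(0)\ne0$. Then $\Omega$ is the class (\ref{eqn:weights}), either with weights $(1,\tau,-\tau-1)$ or with the single weight $1$.
\end{Theorem}

We do not evaluate $V_\nu$ in closed form for other weights, so the conjectures of \cite{GPS} are not settled here. We also do not claim that $V_\nu(u;N)$ converges as $N\to\infty$ for fixed $u$. Theorem \ref{Main} shows that its upper and lower limits have the same expansion.

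Our approach follows the plan of \cite{LLZ1}: both sides satisfy one equation and one initial condition. The cut-and-join equation is replaced by a loop equation. Put
$$\eps=\frac u\alpha,\qquad c=\frac12\int_0^\infty(1-\theta)\,dx,\qquad L=\frac{Nu}{\alpha^2}+2c,\qquad J=K'-\frac1{2\alpha^2}.$$
Let $\cS_n$ be the space of restrictions of Schwartz functions to $[0,\infty)^n$, and let $\cS=\cS_1$. Let $\cA$ be the ring of functions of $(u,N)$, $N\ge u^{-1-\delta}$, that are $O(u^{-k})$ for some $k$, modulo those that are $O(u^k)$ for all $k$. It contains $\bR((u))$ by Borel's lemma.

The right-hand side of (\ref{eqn:Main}) comes from the probability measure $\bP$ on $\bR^N$ with density proportional to $e^{-H}$, where
$$H=\frac1{2u}\sum_a(x_a-L/2)^2+\sum_{a<b}K(x_a-x_b).$$
Denote its expectation by $\langle\cdot\rangle$, and put
$$\sm_n(\Phi)=\Big\langle\sum_{a_1,\dots,a_n}\Phi(x_{a_1},\dots,x_{a_n})\Big\rangle.$$
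Theorem \ref{Estimate} will show that this defines a linear map $\sm_n:\cS_n\to\cA$.

The left-hand side comes from
$$Z_\Omega(t)=\exp\sum_{2g-2+n>0}\frac{\eps^{2g-2+n}}{n!}\int_{\Mbar_{g,n}}\Omega_g\prod_{i=1}^n\sum_{j\ge0}t_j\psi_i^j.$$
Let $b$ be the function on $(0,\infty)$ with Laplace transform $\alpha e^{-cz}G(z)$. For $\phi\in\cS$ put
$$\rho(x)=\int_0^xb,\qquad A\phi(x)=-\int_0^\infty b(s)\phi'(x+s)\,ds,\qquad t_j(\phi)=(-1)^j(A\phi)^{(j)}(0).$$
Define symmetric maps $\sh_n:\cS_n\to\bR((\eps))$, continuous in each order of $\eps$, by
\begin{equation}\label{eqn:Z}
Z(\phi)=\sum_{n\ge0}\frac{\sh_n(\phi^{\otimes n})}{n!}
=\exp\Big(\frac1\eps\int_0^\infty\phi\rho+\frac12\int_0^\infty(A\phi)^2\Big)\frac{Z_\Omega(t(\phi))}{Z_\Omega(0)}.
\end{equation}

For $v=v(x,x_1,\dots,x_n)\in\cS_{n+1}$, define a cut term and $n$ join terms by
$$Q_v=v(x,x_1,\dots,x_n)J(x-y)+v(y,x_1,\dots,x_n)J(y-x),\qquad v_i=\frac{\partial v}{\partial x_i}\Big|_{x=x_i}.$$
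The poles cancel in $Q_v$, and we have $Q_v\in\cS_{n+2}$ and $v_i\in\cS_n$.

\begin{Theorem}\label{MLoop}
For all $n\ge0$ and $v\in\cS_{n+1}$,
\begin{equation}\label{eqn:Loop}
\sm_{n+1}\Big(\frac{x-c}u\,v\Big)+\frac12\sm_{n+2}(Q_v)=\sum_{i=1}^n\sm_n(v_i).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{HLoop}
Equation (\ref{eqn:Loop}) also holds with $\sh$ in place of $\sm$.
\end{Theorem}

Several ingredients come from earlier work. For $f(x)=2\sinh(x/2\tau)$, the measure $\bP$ is the Chern-Simons matrix model of \cite{Mar,BEM}. Borot, Guionnet and Kozlowski \cite{BGK} analysed this interaction by loop equations and Wiener-Hopf operators, for $Nu=N^a$ with $0<a<1/6$. Loop equations for general pair interactions are studied in \cite{BEO}, and the link between loop equations and intersection numbers in \cite{Eyn,DOSS}. Okounkov \cite{Oko} related $\psi$ integrals to the edge of a random matrix spectrum. Lemma \ref{lem:Vir} is an instance of Givental's formalism \cite{Giv}, and Lemma \ref{lem:tail} adapts Ruelle's superstability argument \cite{Rue}. The new point is that every Hodge class is produced by a translation invariant pair interaction, through its Wiener-Hopf factor $G$.

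Section \ref{initial} establishes the initial condition. Section \ref{integrals} proves Theorem \ref{MLoop} and the uniqueness of solutions. Section \ref{geometry} proves Theorem \ref{HLoop} and deduces Theorem \ref{Main}. Section \ref{CY} treats Calabi-Yau weights, and Section \ref{converse} proves Theorem \ref{Converse}.

\section{Initial Condition}\label{initial}

Let $\sN=\sum_a\delta_{x_a}$ and $\sM=\sN-\eps^{-1}\rho\,dx$. Functions on $[0,\infty)$ are extended by zero in integrals and convolutions. A smooth function $\Phi$ on $\bR^n$ is a \emph{test function} if $\Phi\prod_i(1+e^{-kx_i})^{-1}$ is Schwartz for some $k>0$. Throughout, $\eps$ is small, and $C,c_1,c_2,\dots$ are positive constants independent of $u$ and $N$.

\begin{theorem}\label{Estimate}
The following hold uniformly in $N\ge u^{-1-\delta}$.
\begin{itemize}
\item[(a)] If $\Phi$ is Schwartz, then $\langle\sM^{\otimes n}(\Phi)\rangle=O(\eps^{-3n/5})$.
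\item[(b)] If a test function $\Phi$ vanishes on $[0,\infty)^n$, then $\langle\sN^{\otimes n}(\Phi)\rangle=O(\eps^k)$ for all $k$.
\end{itemize}
\end{theorem}

\subsection{The limiting density}
Convolutions with $J$ are principal values. Put
$$B(z)=\alpha e^{-cz}G(z),\qquad \zeta(x)=\int_0^x\Big(\frac{y-c}\alpha+J*\rho(y)\Big)dy.$$

\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[(i)] $K+2\log|x|$ is smooth, and $K+|x|/2\alpha^2$ is rapidly decreasing at $\pm\infty$. The Fourier transform of $-K''$ is $|B(ik)|^{-2}$. It is smooth and positive, and $|B(ik)|^{-2}-2\pi|k|$ is rapidly decreasing.
\item[(ii)] $b\in x^{-1/2}\cS$, and $\phi\mapsto x^{-1/2}(b*\phi)$ is continuous on $\cS$. The function $\rho/\sqrt x$ is smooth and positive on $[0,\infty)$, and $\rho-\alpha$ is rapidly decreasing at $+\infty$.
\item[(iii)] $\zeta(x)=0$ for $x\ge0$, and $\zeta(x)\ge c_1x^2$ for $x\le0$.
\item[(iv)] For $\phi\in\cS$ we have $K''*b*A\phi=\phi'$ on $(0,\infty)$.
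\end{itemize}
\end{lemma}

\begin{proof}
A tilde denotes the Laplace transform. The transforms of elements of $\cS$ are the holomorphic functions on $\mathrm{Re}\,z>0$ that are smooth up to the boundary and have a termwise differentiable asymptotic expansion in $z^{-1},z^{-2},\dots$. Let $q=(1-e^{-x}-\theta)/2x\in\cS$. Then $e^{\pm\tilde q}=1+\tilde g_\pm$ with $g_\pm\in\cS$. We claim that
\begin{equation}\label{eqn:B}
B(z)=\frac{e^{\tilde q(z)}}{\sqrt{2\pi(z+1)}}=\frac1{\sqrt{2\pi z}}\exp\Big(-\int_0^\infty e^{-zx}\frac{\theta(x)}{2x}dx\Big).
\end{equation}
The second equality is Frullani's integral. The last expression and $e^{-cz}G(z)$ both have logarithmic derivative $-\frac12\int_0^\infty e^{-zx}(1-\theta)dx$, so they are proportional. Letting $z\to i\infty$ shows that the limit defining $\alpha$ exists and that the ratio is $\alpha$. By Watson's lemma,
\begin{equation}\label{eqn:r}
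B(z)\sim\frac{e^{-r(z)}}{\sqrt{2\pi z}},\qquad r(z)=\sum_{k\ge1}r_kz^{1-2k},\qquad r_k=\frac{B_{2k}\theta_k}{2k(2k-1)}.
\end{equation}
The first form in (\ref{eqn:B}) shows that this holds, with derivatives, on $\mathrm{Re}\,z\ge0$.

(i) Since $r(z)$ is odd, $|B(ik)|^{-2}-2\pi|k|$ is rapidly decreasing. By the definition of $K$, the function $W=K+|x|/2\alpha^2$ has Fourier transform $(|B(ik)|^{-2}-\alpha^{-2})/k^2$. This is a smooth symbol, so $W$ is rapidly decreasing at $\pm\infty$, and $-K''$ has transform $|B(ik)|^{-2}$. The transform of $(2\log|x|)''$ is $2\pi|k|$, so $K+2\log|x|$ is smooth.

(ii) By (\ref{eqn:B}), $b=b_0+b_0*g_+$ with $b_0=e^{-x}/\pi\sqrt{2x}$. Also $\int b=B(0)=\alpha$. This gives all the assertions except positivity away from $0$. Since $\tilde\rho=B/z$, the function $-\tilde\rho'/\tilde\rho$ is the Laplace transform of $(3-\theta)/2$. Hence
$$x\rho(x)=\frac12\int_0^x(3-\theta(y))\rho(x-y)\,dy.$$
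At a first positive zero of $\rho$ the right-hand side would be positive, because $\theta\le3$ and $\theta(0)=0$. So there is no such zero.

(iii) Let $\zeta_-$ have Laplace transform $z^{-3}/B(z)$. By (\ref{eqn:B}) it is continuous, asymptotic to a positive multiple of $x^{3/2}$ at $0$, and asymptotic to $x^2/2\alpha$ at $+\infty$. It is positive on $(0,\infty)$ by the argument in (ii), with $5+\theta$ in place of $3-\theta$. It remains to show that $\zeta(x)=\zeta_-(-x)$.

The distribution $\zeta'''=K''*b$ has Fourier transform $-1/B(-ik)$, so $\zeta(x)-\zeta_-(-x)$ is a polynomial. It vanishes at $0$. We have $J=W'-\alpha^{-2}1_{x>0}$. As $x\to+\infty$, we have $W'*\rho\to0$ and, since $B'(0)=-\alpha c$,
\begin{equation}\label{eqn:mass}
\int_0^x\rho=\alpha(x-c)+o(1).
\end{equation}
Thus $\zeta'\to0$, and the polynomial is zero.

(iv) The distribution $K''*b$ is supported in $(-\infty,0]$. So we may extend $\phi$ to a Schwartz function and define $A\phi$ on all of $\bR$ by the same formula. The Fourier transform of $A\phi$ is then $-B(-ik)\widehat{\phi'}(k)$, which gives (iv).
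\end{proof}

\subsection{The energy}
Note that $L\ge c_2\eps^{-\delta}$. Put
$$\rho_N(x)=\rho(x)+\rho(L-x)-\alpha,\qquad\zeta_N(x)=\zeta(x)+\zeta(L-x).$$
By (\ref{eqn:mass}), $\int_\bR\rho_N=N\eps$. The function $(x-L/2)^2/2\alpha+K*\rho_N-\zeta_N$ is constant, since it is symmetric about $L/2$ and has zero second derivative. We describe a configuration by its discrepancy
$$E(x)=\sN((-\infty,x])-\eps^{-1}\int_{-\infty}^x\rho_N,$$
which decreases rapidly at $\pm\infty$.

Let $\eta=\eta_0\eps$ for a small constant $\eta_0$. We split off the singularity of $K$ by means of
$$U(x)=2\Big(\log\frac\eta{|x|}-1+\frac{|x|}\eta\Big)1_{|x|<\eta}.$$
We have $U\ge0$ and $\int U=2\eta$. The Fourier transform of $-(K-U)''$ is
$$m(k)=|B(ik)|^{-2}-k^2\hat U(k)=|B(ik)|^{-2}-2\pi|k|+\int_{|s|>\eta}\frac{2-2\cos ks}{s^2}\,ds.$$
Use the first expression for bounded $k$ and the second for large $k$. They show that $m(k)$ is comparable to $1+\min(|k|,\eta^{-1})$, uniformly in $\eta$. Define
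\begin{gather*}
\cE(F,F_1)=\frac1{2\pi}\int m\,\hat F\,\overline{\hat F_1}\,dk,\\
\|F\|_I^2=\int_I\Big(F(x)^2+\int_{\eta<|s|<1}\frac{(F(x+s)-F(x))^2}{s^2}\,ds\Big)dx,\qquad\|F\|=\|F\|_\bR.
\end{gather*}
By Plancherel's theorem, $\cE(F,F)$ is comparable to $\|F\|^2$. Since $\cE(E,E)=\iint(K-U)(x-y)\,dE(x)\,dE(y)$, expanding the square gives
\begin{equation}\label{eqn:H}
H=\mathrm{const}+\frac12\cE(E,E)+\sum_{a<b}U(x_a-x_b)+\frac1\eps\sum_a(\zeta_N-U*\rho_N)(x_a).
\end{equation}
Here $|U*\rho_N|\le C\eps$.

If $\omega$ is bounded and Lipschitz, and $I'$ is the $1$-neighbourhood of its support, then $\|\omega F\|_I\le C\|F\|_{I\cap I'}$. If $F$ is supported in $(-\infty,a]$, it follows that
\begin{equation}\label{eqn:local}
|\cE(F,F_1)|\le C\|F\|\sum_{j\ge1}j^{-3}\|F_1\|_{(-\infty,a+j]}.
\end{equation}
Indeed, split $F_1$ by a cutoff that varies on $[a+1,a+2]$. The Cauchy-Schwarz inequality bounds the left piece. The right piece is paired with $F$ by the kernel $-K''(x-y)$, which decreases rapidly.

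\subsection{Proof of Theorem \ref{Estimate}}
Put
$$T(R)=\|E\|^2_{(-\infty,R]}+\eps^{-1}\sum_a\zeta(x_a),\qquad R_0=\lceil\eps^{-1/10}\rceil.$$
Let $R_*$ be the least integer $\ge R_0$ such that $T(R)<R^2/\eps$ for all integers $R\ge R_*$. Then
\begin{equation}\label{eqn:count}
\min_ax_a\ge-CR_*,\qquad\sN((-\infty,R])\le CR/\eps\quad\text{for }R\ge R_*.
\end{equation}
Moreover $\sM(\phi)=-\int\phi'E+\eps^{-1}\int\phi(x)(\rho(L-x)-\alpha)dx$. So for some $k$ depending only on $\delta$,
\begin{equation}\label{eqn:M}
|\sM(\phi)|\le CR_*\eps^{-1/2}\sup_x\,(1+|x|)^k(|\phi|+|\phi'|).
\end{equation}

\begin{lemma}\label{lem:tail}
For integers $R\ge R_0$ we have $\bP(R_*=R+1)\le e^{-c_3R^2/\eps}$.
\end{lemma}

\begin{proof}
Order the particles increasingly, and take a configuration $x$ with $R_*=R+1$. Then $T(R)\ge R^2/\eps$ and $T(R+j)<(R+j)^2/\eps$ for $j\ge1$. Hence
\begin{equation}\label{eqn:layer}
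\|E\|^2_{[R,R+j]}\le3Rj^2/\eps.
\end{equation}
We will find $n\le CR/\eps$ and a cube of side $2\eta$ of new positions for the first $n$ particles. Every resulting configuration $x^\circ$ will be ordered and will satisfy
\begin{equation}\label{eqn:gain}
H(x)-H(x^\circ)\ge c_4R^2/\eps+\eps^{-1}\sum_{a\le n}\zeta(L-x_a).
\end{equation}

Suppose first that $R\le L/2$. By (\ref{eqn:layer}) and averaging, there is $\xi\in[R+1,R+2]$ with
\begin{equation}\label{eqn:xi}
E(\xi)^2+\int_0^1\frac{(E(\xi+s)-E(\xi))^2}{\max(s,\eta)}\,ds\le CR/\eps.
\end{equation}
Let $n=\sN((-\infty,\xi])$. Define $\rho^\circ$ on $[0,\xi]$ by adding to $\rho$ a constant on $[\xi-\sqrt R,\xi]$, chosen so that the total mass is $n\eps$. By (\ref{eqn:xi}) this constant is $O(\sqrt\eps)$, so $0\le\rho^\circ\le C$. For $a\le n$, take $x^\circ_a$ within $\eta$ of the point $y$ where $\int_0^y\rho^\circ=(a-\frac12)\eps$. If $\eta_0$ is small, the new particles lie in $(0,\xi)$, and each is more than $\eta$ away from every other particle.

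The new discrepancy $E^\circ$ equals $E$ on $[\xi,\infty)$. On $(-\infty,\xi]$ it equals $E(\xi)\max(0,1-(\xi-x)/\sqrt R)$ plus an error whose square has integral $O(R)$. The squared norm $\|\cdot\|^2$ of this error is $O(R/\eta)$. Pairs of points on opposite sides of $\xi$ are controlled by (\ref{eqn:xi}), and pairs to the right of $\xi$ by (\ref{eqn:layer}). Therefore
$$\|E^\circ\|^2_{(-\infty,R+5]}\le CR^{3/2}/\eps.$$

Let $\omega$ be a cutoff equal to $1$ on $(-\infty,R+3]$ and to $0$ on $[R+4,\infty)$. Then $E=\omega E+F_1$ and $E^\circ=\omega E^\circ+F_1$ with the same $F_1$. We have $\|\omega E\|^2\le CR^2/\eps$ and $\|\omega E^\circ\|^2\le CR^{3/2}/\eps$. By (\ref{eqn:local}) and (\ref{eqn:layer}), both $\cE(\omega E,F_1)$ and $\cE(\omega E^\circ,F_1)$ are $O(R^{3/2}/\eps)$. Thus
\begin{equation}\label{eqn:drop}
\cE(E,E)-\cE(E^\circ,E^\circ)\ge c_5\|E\|^2_{(-\infty,R]}-CR^{3/2}/\eps.
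\end{equation}
The new particles contribute no $U(x_a-x_b)$ or $\zeta_N$ term to (\ref{eqn:H}). So (\ref{eqn:drop}) and $T(R)\ge R^2/\eps$ give (\ref{eqn:gain}).

If $R>L/2$, take $n=N$, let $\rho^\circ$ be the multiple of $\rho(x)\rho(L-x)$ of mass $N\eps$, and place the particles as before. The function
$$\rho(x)\rho(L-x)-\alpha\rho_N(x)=(\rho(x)-\alpha)(\rho(L-x)-\alpha)$$
is $O((L+|x|)^{-k})$ for all $k$. So $\|E^\circ\|^2\le CL/\eta$, and (\ref{eqn:drop}) and (\ref{eqn:gain}) hold again.

By (\ref{eqn:gain}), the conditional density of $(x_1,\dots,x_n)$, given the other particles, is at most
$$(2\eta)^{-n}e^{-c_4R^2/\eps}\prod_{a\le n}e^{-\zeta(L-x_a)/\eps}$$
at our configuration. These $n$ particles are $\ge-CR$, and in the first case they are $\le R+2$. Integrating and summing over $n$, we get
$$\bP(R_*=R+1)\le\sum_{n\le CR/\eps}(CR/\eta)^ne^{-c_4R^2/\eps}.$$
This suffices, because $\log(R/\eta)=o(R)$ for $R\ge R_0$.
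\end{proof}

\begin{lemma}\label{lem:edge}
We have $\bP(R_*=R_0,\ \min_ax_a\le-\eps^{1/10})\le e^{-c_6\eps^{-4/5}}$.
\end{lemma}

\begin{proof}
Suppose that $R_*=R_0$. Move one particle from $x\le-\eps^{1/10}$ to $y\in[0,1]$, keeping the others, $x'$, fixed. This subtracts $1_{[x,y)}$ from $E$, and $\|1_{[x,y)}\|^2\le C(|x|+|\log\eps|)$. By (\ref{eqn:count}), the new $U$ terms have average $O(R_0)$ over $y$. So (\ref{eqn:H}) and (\ref{eqn:local}) give
$$\int_0^1H(y,x')\,dy-H(x,x')\le-\frac{\zeta(x)}\eps+C\eps^{-2/3}(1+|x|)\le-\frac{c_1x^2}{2\eps}.$$
By Jensen's inequality, $e^{-H(x,x')}\le e^{-c_1x^2/2\eps}\int_0^1e^{-H(y,x')}dy$. Integrate over $(x,x')$ and sum over the label of the particle. The probability is then at most
$$\langle\sN([0,1])\rangle\int_{\eps^{1/10}}^\infty e^{-c_1x^2/2\eps}dx.$$
The first factor is $O(\eps^{-2})$ by (\ref{eqn:count}) and Lemma \ref{lem:tail}.
\end{proof}

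By Lemma \ref{lem:tail}, $\langle R_*^n\rangle=O(\eps^{-n/10})$. Applying (\ref{eqn:M}) in each variable proves Theorem \ref{Estimate}(a).

For (b), note that (\ref{eqn:count}) gives $\sum_a(1+x_a^2)^{-1}\le CR_*/\eps$, and hence $|\sN^{\otimes n}(\Phi)|\le\eps^{-n}e^{CR_*}$. By the two lemmas we may therefore restrict to the event where $R_*=R_0$ and all $x_a>-\eps^{1/10}$. On $[-\eps^{1/10},\infty)^n$, Taylor's formula gives $|\Phi|\le C_k\eps^k\prod_i(1+x_i^2)^{-1}$ for every $k$. This proves (b).

\section{Proof of Theorem \ref{MLoop}}\label{integrals}

Extend $v$ to a Schwartz function. By Lemma \ref{lem:rho}(i), $J+2/x$ is smooth, $J$ is bounded at $+\infty$, and $J$ decreases rapidly at $-\infty$. So $Q_v$ is a test function. Since $K'$ is odd,
\begin{equation}\label{eqn:force}
Q_v\big|_{y=x}=-2\frac{\partial v}{\partial x}-\frac v{\alpha^2},\qquad
\frac{\partial H}{\partial x_a}=\frac{x_a-c}u-\frac1{2\alpha^2}+\sum_{b\ne a}J(x_a-x_b).
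\end{equation}
Consider the vector field $X$ with components $X_a=\sum_{a_1,\dots,a_n}v(x_a,x_{a_1},\dots,x_{a_n})$. By (\ref{eqn:force}),
\begin{equation}\label{eqn:div}
e^H\operatorname{div}(e^{-H}X)=\sum_i\sN^{\otimes n}(v_i)-\sN^{\otimes(n+1)}\Big(\frac{x-c}uv\Big)-\frac12\sN^{\otimes(n+2)}(Q_v).
\end{equation}
The function $e^{-H}$ is smooth and has Gaussian decay, so the left-hand side has expectation zero. This proves Theorem \ref{MLoop}.

We next show that the initial condition determines the solution. For any sequence of symmetric linear maps $\sm_n:\cS_n\to\cA$ with $\sm_0=1$, define centred moments $\bar\sm_n$ by the binomial formula that expresses $\sM^{\otimes n}$ through powers of $\sN$.

\begin{lemma}\label{lem:unique}
Equation (\ref{eqn:Loop}) has at most one such solution satisfying $\bar\sm_n(\Phi)=O(\eps^{-3n/5})$ for all $n$ and $\Phi$.
\end{lemma}

\begin{proof}
Put $\Xi v=\frac{x-c}\alpha v+\int Q_v\,\rho(y)dy$. Since $\zeta'=0$ on $(0,\infty)$,
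$$\Xi v(x,\cdot)=\int J(y-x)v(y,\cdot)\rho(y)\,dy\qquad(x>0).$$
Apply (\ref{eqn:Loop}) to $v$ integrated against $-\eps^{-1}\rho$ in each subset of the variables $x_1,\dots,x_n$, and add the results. The term with the factor $\eps^{-2}\int v\rho\,\zeta'dx$ vanishes, and we obtain
\begin{equation}\label{eqn:centred}
\bar\sm_{n+1}(\Xi v)=-\frac\eps2\bar\sm_{n+2}(Q_v)+\sum_{i=1}^n\Big(\eps\,\bar\sm_n(v_i)+\bar\sm_{n-1}\Big(\int v_i\,\rho(x_i)dx_i\Big)\Big).
\end{equation}

The operator $\Xi$ is onto. Indeed, for $\Phi\in\cS_{n+1}$ let $v=-\rho^{-1}(b*A\Phi)$, where all operators act in the variable $x$. Then $v\in\cS_{n+1}$ by Lemma \ref{lem:rho}(ii). By Lemma \ref{lem:rho}(iv), $\partial_x\Xi v=-K''*(v\rho)=\partial_x\Phi$. Both $\Xi v$ and $\Phi$ vanish at $x=+\infty$, so $\Xi v=\Phi$.

Let $d_n$ be the difference of the centred moments of two solutions. It satisfies the linear equation (\ref{eqn:centred}), and $d_0=0$. Suppose that $d_n(\Phi)=O(\eps^{k-3n/5})$ for all $n$ and $\Phi$. Then (\ref{eqn:centred}) gives the same statement with $k+2/5$ in place of $k$. It holds for $k=0$, so $d_n=0$ in $\cA$.
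\end{proof}

\section{Proof of Theorem \ref{HLoop}}\label{geometry}

\subsection{The Virasoro constraints}
Put $\bar t_j=t_j-\eps^{-1}\delta_{j,1}$ and $\partial_j=\partial/\partial t_j$, with $\partial_{-1}=0$. Let $Z_1$ denote $Z_\Omega$ for $\Omega=1$. We use two known results.

The Witten-Kontsevich theorem \cite{Kon}, in the form of \cite{DVV}, states that $(\cL_m+\delta_{m,0}/16)Z_1=0$ for $m\ge-1$, where
$$\cL_m=\sum_{j\ge0}\frac{\Gamma(j+m+\frac32)}{\Gamma(j+\frac12)}\bar t_j\partial_{j+m}
+\frac1{2\pi}\sum_{i+j=m-1}\Gamma(i+\tfrac32)\Gamma(j+\tfrac32)\partial_i\partial_j+\frac{\delta_{m,-1}}2t_0^2.$$
Mumford's formula, in the form of \cite[Proposition 1]{FP}, states that $Z_\Omega=e^PZ_1$, where
$$P=\sum_{k\ge1}r_kP_k,\qquad P_k=\sum_{j\ge0}\bar t_j\partial_{j+2k-1}-\frac12\sum_{i+j=2k-2}(-1)^i\partial_i\partial_j.$$
The numbers $r_k$ are those of (\ref{eqn:r}), regarded here as formal variables.

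Let
$$\cJ(z)=\sum_{j\ge0}\big((-1)^j\bar t_jz^{-j-1}+z^j\partial_j\big).$$
Let $S(x)$ be obtained from $\sqrt{z/2\pi}\,e^{-r(z)}\cJ(z)$ by the substitution $z^{-s}\mapsto x^{s-1}/\Gamma(s)$. We write $\Res$ for the coefficient of $x^{-1}$. Colons mean that derivatives are placed on the right.

\begin{lemma}\label{lem:Vir}
For $m\ge-1$, the series $\Res x^{m+1}{:}S(x)^2{:}\,Z_\Omega$ is a constant multiple of $Z_\Omega$.
\end{lemma}

\begin{proof}
For $r(z)=0$, the reflection formula for $\Gamma$ gives
$$\sqrt{2\pi}\,S(x)=\sum_{j\ge0}(-1)^j\Big(\frac{x^{j-1/2}}{\Gamma(j+\frac12)}\bar t_j-\frac{\Gamma(j+\frac32)}\pi x^{-j-3/2}\partial_j\Big).$$
In this case $\pi^2\Res x^{m+1}{:}S^2{:}=(-1)^{m+1}\cL_m$.

In general, $[P_k,\partial_j]=-\partial_{j+2k-1}$. Also $[P_k,\bar t_j]$ equals $\bar t_{j-2k+1}$ for $j\ge2k-1$, and $-(-1)^j\partial_{2k-2-j}$ otherwise. Hence $[P_k,\cJ]=-z^{1-2k}\cJ$, and $e^P\cJ e^{-P}=e^{-r(z)}\cJ$. In each degree in the $r_k$, restoring the order of a conjugated quadratic expression changes it by a scalar. Thus $\pi^2\Res x^{m+1}{:}S^2{:}$ differs from $(-1)^{m+1}e^P\cL_me^{-P}$ by a scalar.

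This proves the lemma for formal $r_k$. In each order of $\eps$, both series in the statement are polynomials in the $t_j$ and $r_k$. So the $r_k$ can be specialized.
\end{proof}

\subsection{A residue formula}
An \emph{edge distribution} is a finite sum of derivatives of functions $1_{x>0}\sqrt x\,g(x)$, where $g$ is smooth on $[0,\infty)$ and $\sqrt x\,g$ is bounded with all its derivatives on $[1,\infty)$. At $0$ it has an expansion in half-odd-integer powers of $x$. For two edge distributions and $v\in\cS$, we define $\Res v\sigma_1\sigma_2$ by multiplying the expansions.

\begin{lemma}\label{lem:res}
Let $\sigma_1,\sigma_2$ be edge distributions. Then $\varphi_i=(J*\sigma_i)|_{(0,\infty)}$ is smooth on $[0,\infty)$, and for $v\in\cS$,
$$(\sigma_1\otimes\sigma_2)(Q_v)=\sigma_1(v\varphi_2)+\sigma_2(v\varphi_1)+2\pi^2\Res v\sigma_1\sigma_2.$$
\end{lemma}

\begin{proof}
If one $\sigma_i$ vanishes near $0$, the formula is Fubini's theorem. So we may assume that both have compact support. The smooth function $J+2/x$ then contributes equally to the two sides, and we may replace $J$ by $-2/x$. We have
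$$\mathrm{p.v.}\int_0^\infty\frac{\sqrt y\,g(y)}{x-y}\,dy=\mathrm{p.v.}\int_\bR\frac{s\,g(s^2)}{\sqrt x-s}\,ds.$$
The right-hand side is a smooth even function of $\sqrt x$. So $\varphi_i$ is smooth and depends continuously on $g$. By density, we may assume that $v$ is a polynomial and that each $g$ is a polynomial near $0$.

Let $Y_i(\xi)=\sigma_i((\xi-x)^{-1})$. For a large contour,
$$(\sigma_1\otimes\sigma_2)(Q_v)=-\frac2{2\pi\sqrt{-1}}\oint v\,Y_1Y_2\,d\xi.$$
The upper and lower boundary values of $Y_i$ on $(0,\infty)$ are $-\varphi_i/2\mp\pi\sqrt{-1}\,\sigma_i$. Near $0$ we have $Y_i=-\varphi_i/2-\pi\sqrt{-1}\,\sigma_i$, where $\varphi_i$ is holomorphic and $\sigma_i$ is continued to $0<\arg\xi<2\pi$. Shrink the contour to a small circle about $0$ and the two sides of the positive axis. The mixed terms of $Y_1Y_2$ give the finite part integrals $\sigma_1(v\varphi_2)+\sigma_2(v\varphi_1)$. The term $\varphi_1\varphi_2/4$ gives zero. The term $-\pi^2\sigma_1\sigma_2$ is single valued and gives the residue.
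\end{proof}

\subsection{The loop equation up to a constant}
Write (\ref{eqn:Z}) as $Z=Z_0Z_\Omega$, and let $\nabla$ be the derivative with respect to $\phi$. Then $\nabla Z=Z_0\,\sS Z_\Omega$, where
$$\sS=\eps^{-1}\rho+(b*A\phi)'+\sum_{j\ge0}\rho^{(j+2)}\partial_j.$$
The coefficients of $\sS$ are edge distributions, and only finitely many $j$ contribute in each order of $\eps$. Similarly, for $Q\in\cS_2$,
$$\nabla^2Z(Q)=Z_0\big({:}\sS\otimes\sS{:}(Q)+\mathrm{Cov}(Q)\big)Z_\Omega,\qquad \mathrm{Cov}(\phi_1\otimes\phi_2)=\int_0^\infty A\phi_1\,A\phi_2.$$

The Laplace transform of $\sS$ is $zB(z)\big(\eps^{-1}z^{-2}+\widetilde{A\phi}(z)+\sum_jz^j\partial_j\big)$. By (\ref{eqn:r}), the expansion of $\sS$ at $0$ is therefore $S(x)$. By Lemma \ref{lem:rho}(iii) and (iv),
$$J*\sS=\phi'-\frac{x-c}u\qquad\text{on }(0,\infty).$$
So for $v\in\cS$, Lemmas \ref{lem:res} and \ref{lem:Vir} give
\begin{equation}\label{eqn:a}
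\begin{split}
&\nabla Z\Big(v\phi'-\frac{x-c}uv\Big)-\frac12\nabla^2Z(Q_v)\\
&\qquad=-Z_0\Big(\pi^2\Res v\,{:}S^2{:}+\frac12\mathrm{Cov}(Q_v)\Big)Z_\Omega=a(v)Z,
\end{split}
\end{equation}
where $a(v)$ does not depend on $\phi$. Setting $\phi=0$ shows that $a$ is linear and continuous.

\subsection{Vanishing of the constant}
Consider the functions $F=\sum_n\sN^{\otimes n}(\Phi_n)$ on finite configurations in $[0,\infty)$ of arbitrary size, where the sum is finite and $\Phi_n\in\cS_n$ is symmetric. The top $\Phi_n$ is recovered from $F$ by taking $n$ successive differences, each time adding a particle. So $F$ determines all the $\Phi_n$, and $\sh(F)=\sum_n\sh_n(\Phi_n)$ is well defined. For $v\in\cS$ put
$$\cD_vF=e^H\sum_a\frac\partial{\partial x_a}\big(v(x_a)Fe^{-H}\big).$$
By (\ref{eqn:div}), whose right-hand side does not involve $N$, the function $\cD_vF$ is of the same kind, with coefficients polynomial in $u^{-1}$. By polarization and continuity, (\ref{eqn:a}) says that $\sh(\cD_vF)=a(v)\sh(F)$.

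The operator $\cD_v$ is the Lie derivative acting on the density $Fe^{-H}dx$. So $[\cD_v,\cD_w]=\cD_{vw'-v'w}$, and taking $F=1$ gives $a(vw'-v'w)=0$. Every compactly supported $\phi\in\cS$ has the form $vw'-v'w$: take $w=-\int_x^\infty\phi$, and $v=1$ near the support of $w$. Hence $a=0$.

This proves (\ref{eqn:Loop}) for $\sh$ when $v$ is a product of functions of one variable. The general case follows by continuity, and Theorem \ref{HLoop} is proved.

\subsection{Final Calculations}
We now prove Theorem \ref{Main}. By (\ref{eqn:Z}), the centred moments of $\sh$ are $O(1)$. Those of $\sm$ are $O(\eps^{-3n/5})$ by Theorem \ref{Estimate}. So Theorems \ref{MLoop} and \ref{HLoop} and Lemma \ref{lem:unique} give $\sm_n=\sh_n$ for all $n$.

We apply this to
$$\phi(x)=\sum_{k\ge1}\frac{p_k}ke^{k(c-x)}.$$
The exponentials are test functions, so Theorem \ref{Estimate}(b) allows us to use them on all of $\bR$. We have $A\phi=\alpha\sum_kp_kG(k)e^{-kx}$. Hence
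\begin{gather*}
t_j(\phi)=\alpha\sum_kp_kG(k)k^j,\qquad\int\phi\rho=\alpha\sum_k\frac{p_kG(k)}{k^2},\\
\int_0^\infty(A\phi)^2=\alpha^2\sum_{k,l}\frac{p_kp_lG(k)G(l)}{k+l}.
\end{gather*}
Comparing with (\ref{eqn:C}), we find $Z(\phi)=e^{\cC(u;p)}$.

On the other side, let $y_a=L/2-x_a$. The Cauchy identity gives
$$\big\langle e^{\sN(\phi)}\big\rangle=\sum_\nu s_\nu\,e^{-Nu|\nu|/2\alpha^2}\langle s_\nu(e^{y_1},\dots,e^{y_N})\rangle.$$
By the Weyl character formula,
$$s_\nu(e^y)\prod_{a<b}e^{-K(y_a-y_b)}=D(y)\sum_{\sigma\in S_N}\sgn(\sigma)\,e^{\sigma(\nu+\varpi)\cdot y}.$$
Multiply by $e^{-|y|^2/2u}$ and integrate. Since $D$ is antisymmetric, the $N!$ terms are equal. Completing the square gives
$$N!\,(2\pi u)^{N/2}e^{u|\nu+\varpi|^2/2}D_u(u(\nu+\varpi)).$$
For $\nu=\emptyset$ this is $\int e^{-H}$, so $D_u(u\varpi)>0$. Finally $|\nu+\varpi|^2-|\varpi|^2=\kappa_\nu+N|\nu|$. Therefore
$$\big\langle e^{\sN(\phi)}\big\rangle=\sum_\nu e^{\kappa_\nu u/2}V_\nu(u;N)\,s_\nu,$$
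which is the right-hand side of (\ref{eqn:Main}).

\section{Calabi-Yau Weights}\label{CY}

Suppose that $\sum_jw_j=0$, with $m+1$ positive and $m$ negative weights. Take $\theta=\sum_j\Theta(x/w_j)$, with no cutoff. Then
$$\theta(x)-1=2\sum_j\frac{\sgn w_j}{e^{x/|w_j|}-1}$$
is rapidly decreasing.

For fixed $x>0$, the function $\gamma(w)=1-\Theta(x/w)$ of $w>0$ takes values in $(0,1)$ and is increasing. It is subadditive, because $\gamma(w)/w$ is decreasing. Let $s$ be the sum of the positive weights. The sum of $\gamma(|w_j|)$ over the positive weights lies in $[\gamma(s),(m+1)\gamma(s)]$, and the sum over the negative weights lies in $[\gamma(s),m\gamma(s)]$. Since $\theta=1-\sum_j\sgn(w_j)\gamma(|w_j|)$, we get $|\theta|\le m$. So $\theta$ is admissible for all such weights when $r=3,5,7$.

Malmsten's formula for $\log\Gamma$ gives
\begin{gather*}
G(z)=\prod_j\Gamma(1+|w_j|z)^{-\sgn w_j},\qquad\alpha^2=\prod_j|w_j|^{\sgn w_j},\\
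K(x)=\int_0^\infty\Big(\frac{\cos kx}k\prod_j\sinh(\pi|w_j|k)^{-\sgn w_j}-\frac1{\pi\alpha^2k^2}\Big)dk.
\end{gather*}

Now take the weights $(1,\tau,-\tau-1)$ with $\tau>0$. Then
$$\alpha^2=\frac\tau{\tau+1},\qquad G(k)=(\tau+1)\frac{\prod_{a=1}^{k-1}(k\tau+a)}{(k-1)!}.$$
The product in the formula for $K$ equals $\coth\pi k+\coth\pi\tau k$. The function $-\log(1-e^{-|x|/w})$ has Fourier transform $\frac\pi k\coth\pi wk-\frac1{wk^2}$. Hence $e^{-K}=4\sinh(x/2)\sinh(x/2\tau)$ and $f=2\sinh(x/2\tau)$.

So $D=\sum_\sigma\sgn(\sigma)e^{\sigma\varpi\cdot y/\tau}$ is an eigenfunction of $\Delta$, and (\ref{eqn:hook}) applies. Letting $N\to\infty$ in Theorem \ref{Main}, we obtain
\begin{equation}\label{eqn:MV}
e^{\cC(u;p)}=\sum_\nu\frac{e^{(\tau+\frac12)\kappa_\nu u/2\tau}}{\prod_{\square\in\nu}2\sinh(h(\square)u/2\tau)}\,s_\nu.
\end{equation}
Each coefficient is rational in $\tau$, so (\ref{eqn:MV}) holds for all complex $\tau\ne0,-1$. After the substitutions $u=\sqrt{-1}\,\tau\lambda$ and $p_k\mapsto\sqrt{-1}^{\,k}p_k$, it is the Mari\~no-Vafa formula as stated in \cite{LLZ1}.

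\section{Proof of Theorem \ref{Converse}}\label{converse}

Write $F(x)=F'(0)\,x\exp\sum_{j\ge1}a_jx^{2j}$. The leading coefficients of $p_1$, $p_2$ and $p_1^2$ in the logarithm of (\ref{eqn:pure}) give
\begin{equation}\label{eqn:low}
\alpha^2G(1)=1/F'(0),\qquad\beta\ne0,\qquad4\beta^2-6a_1=\alpha^{-2}.
\end{equation}
Choose $\ell$ with $a_1=\ell^2/24$, and let $F^0(x)=2F'(0)\sinh(\ell x/2)/\ell$, with coefficients $a_j^0$. Let $\cC^0$ be the logarithm of the right-hand side of (\ref{eqn:pure}) with $F^0$ in place of $F$.

If $\ell\ne0$, define $\tau$ by $2\beta=\ell(\tau+\frac12)$. Then $\ell^2\tau(\tau+1)=\alpha^{-2}\ne0$. Rescaling $u$ and $p$ in (\ref{eqn:MV}) shows that $\cC^0$ has the form (\ref{eqn:C}), for the class $\Omega^0$ with weights $(1,\tau,-\tau-1)$ and some constants $\alpha_0,G^0(k)$. If $\ell=0$, the limit $\tau\to\infty$ gives the same with $\Omega^0_g=\Lambda_g^\vee(1)$. By (\ref{eqn:low}), $\alpha_0^2=\alpha^2$ and $G^0(1)=G(1)$. So $\cC$ and $\cC^0$ have the same genus $0$ coefficient of $p_1^n$ for every $n$.

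Suppose that $F\ne F^0$, and let $j$ be the least index with $a_j\ne a_j^0$. Set $p_1=F'(0)uy$ and $p_k=0$ for $k>1$. The hook length formula gives
\begin{gather*}
\cC-\cC^0=(a_j^0-a_j)\,u^{2j}e^{-y}\sum_{n\ge0}\Pi_j(n)\frac{y^n}{n!}+O(u^{2j+1}),\\
\Pi_j(n)=\frac1{n!}\sum_{|\nu|=n}(\dim\nu)^2\sum_{\square\in\nu}h(\square)^{2j}.
\end{gather*}
By Panova's theorem \cite{Pan}, $\Pi_j$ is a polynomial of degree exactly $j+1$. So the coefficient of $u^{2j}y^{j+1}$ is nonzero. This is the genus $0$ term $u^{j-1}p_1^{j+1}$, a contradiction.

Hence $\cC=\cC^0$. The coefficients of $p_k$ give $G(k)=G^0(k)$ in genus $0$. In genus $g\ge1$ they then give $\int_{\Mbar_{g,1}}(\Omega_g-\Omega_g^0)/(1-k\psi_1)=0$ for all $k\ge1$, and therefore
$$\int_{\Mbar_{g,1}}\psi_1^{g-1}(\Omega_g-\Omega_g^0)=0.$$
We have $\int_{\Mbar_{g,1}}\psi_1^{g-1}\ch_{2g-1}(\bE)\ne0$ by \cite{Fab}. By induction on $g$, the classes $\Omega$ and $\Omega^0$ have the same $\theta_g$. This proves Theorem \ref{Converse}.

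\end{document}
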